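\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fl}{fl}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathbb H^2}

\begin{document}

\title[Fingers and isolated critical points]{Length of fingers in surface moduli space and isolated critical points of the systole function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far a critical point of the systole function on $\M_g$ can lie from the others, in height and in distance. In the first part we join any closed hyperbolic surface of systole $L$ to its image under a Dehn twist by a path on which the systole stays above $L-C\sqrt L$, where $C$ is universal. Hence a finger of height $L$, in the sense of Mirzakhani, has length at most $C\sqrt L$. Its length is bounded by a constant unless the surface at its top nearly attains the exponent in a packing inequality. In the second part we answer a question of Gao: for infinitely many $g$, some critical point has Teichm\"uller distance at least $\frac1{33}\log\log g$ from all the others. In Teichm\"uller space this order is optimal.
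\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $\M_g$ be the moduli space of closed hyperbolic surfaces of genus $g\ge2$, and let $\T_g$ be the Teichm\"uller space. The systole is a topological Morse function on these spaces \cite{Akr}. Its critical set $\Crit(\sys_g)$ lies in the set $X_g$ of surfaces whose shortest geodesics fill \cite{Sch}, which is Thurston's candidate for a spine. The coarse shape of $X_g$ was studied by Anderson, Parlier and Pettet \cite{APP} and by Gao \cite{Gao}, who proved that $X_g$, and with it $\Crit(\sys_g)$, stays far from most of the thick part. Much less is known about the position of the critical points relative to each other.

Fortier Bourque and Rafi \cite{FBR} constructed local maxima at arbitrarily large heights, and recorded a question of Mirzakhani about them. Given a local maximum $p\in\M_g$, let $t\ge0$ be the smallest number such that the component of $\{\sys>t\}$ containing $p$ contains no other critical point. This component is the \emph{finger} of $p$. Its height is $\sys(p)$ and its \emph{length} is $\fl(p)=\sys(p)-t$.

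\begin{question}[Mirzakhani, see {\cite[Section 1]{FBR}}]\label{q_finger}
Does moduli space have long fingers? How large can $\fl(p)$ be?
\end{question}

Gao asked the corresponding question for the Teichm\"uller distance $d_\T$, as a way to compare $\Crit(\sys_g)$ with $X_g$.

\begin{question}[{\cite[Section 1.2]{Gao}}]\label{q_ball}
Can a critical point be the only one in a Teichm\"uller ball of large radius around it?
\end{question}

A finger whose height is many times the level at its base would give such a ball, as Gao observed. We show that tall fingers are short compared with their height, and that the answer to Question \ref{q_ball} is nevertheless yes.

\subsection{Results and perspectives}
For a surface $S$, let $N(S)$ be the largest number of points of a $\pi_1(S)$-orbit in a closed disk of radius $\sys(S)$ in $\HH$. In other words, it is the largest number of geodesic segments of length at most $\sys(S)$ joining two points of $S$. If $\sys(S)\ge 2$, a packing argument gives $N(S)\le Ce^{\sys(S)/2}$ (Lemma \ref{lem_count}). We measure the defect in this inequality by
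\[
\omega(S)=\tfrac12\sys(S)-\log N(S).
\]
Write $D_\gamma$ for the Dehn twist along $\gamma$.

\begin{introthm}{Theorem \ref{thm_twist}}
There is a universal constant $C$ with the following property. Let $S\in\T_g$, let $L=\sys(S)$, and let $\gamma$ be a shortest geodesic of $S$. Then $S$ and $D_\gamma S$ are joined by a path in $\T_g$ on which
\[
\sys>L-\frac{CL}{\max\{\sqrt L,\ \omega(S)\}}.
\]
\end{introthm}

Such a path has to climb over a pass, and this bounds the length of fingers.

\begin{introthm}{Theorem \ref{thm_finger}}
Every local maximum $p\in\M_g$, of height $L=\sys(p)$, satisfies
\[
\fl(p)\le C\sqrt L\le C'\sqrt{\log g}.
\]
If $N(p)\le e^{(1/2-\varepsilon)L}$ for some $\varepsilon>0$, then $\fl(p)\le C/\varepsilon$. The constants $C,C'$ are universal.
\end{introthm}

We know of no earlier upper bound apart from the elementary $\fl(p)\le L/2$, which comes from twisting inside the standard collar of a shortest geodesic. For uses of that collar see \cite{AM}, and for essential loops inside $X_g$ see \cite{GW}.

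Theorem \ref{thm_finger} gives $\fl(p)/\sys(p)\to0$ as $\sys(p)\to\infty$, uniformly in the genus. So the answer to Question \ref{q_finger} is no when length is measured against height. We do not decide whether $\fl(p)$ is bounded by an absolute constant. What the theorem shows is that a finger of length $K$ requires $N(p)\ge e^{(1/2-C/K)L}$, so unbounded lengths can only come from surfaces that attain the packing exponent $\frac12$ in the limit. We do not know whether these exist. Averaging over the center of the disk gives $\omega(S)\le\log g-\frac12\sys(S)+C$ when $\sys(S)\ge1$. Hence a general bound $\omega\ge\varepsilon\sys$ would be a local strengthening of the area bound $\sys\le 2\log g+O(1)$. (An improvement of the area bound itself is announced in \cite{BM}. We do not use it, and it gives no lower bound on $\omega$.)

The second part answers Question \ref{q_ball}.

\begin{introthm}{Theorem \ref{thm_isolated}}
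For infinitely many $g$ there is a critical point $S\in\T_g$ such that the closed Teichm\"uller ball of radius $\frac1{33}\log\log g$ around $S$ contains no other critical point. The same then holds for its image in $\M_g$. On the other hand, for every $g$, each critical point in $\T_g$ is within distance $\log\log g+C$ of another one.
\end{introthm}

\begin{introthm}{Corollary \ref{cor_hausdorff}}
For infinitely many $g$, the Hausdorff distance between $X_g$ and $\Crit(\sys_g)$ in $\M_g$ is at least $\frac1{66}\log\log g$.
\end{introthm}

Gao showed that no neighborhood of $X_g$ of fixed radius covers the thick part in large genus. The corollary says that the critical set fails to be coarsely dense even in $X_g$.

\subsection{Methods}
A shortest geodesic $\gamma$ has a collar of width $L/4$. If the width were close to $L/2$, twisting along $\gamma$ would create no short curve. We therefore deform the surface to widen the collar. The obstacles are the shortest arcs from $\gamma$ to itself. When they have length $L-x$, packing shows that they meet only a fraction of about $e^{-x/2}$ of the boundary of the collar. Proposition \ref{prop_deform} lengthens such a sparse set of arcs at a rate of order $x$, while curves of length $L$ shrink at a rate $O(L/x)$. Bringing the arcs up to length $L-K$ then costs about $\int_K^\infty L x^{-2}\,dx=L/K$ in systole, and $K=\sqrt L$ balances the two losses.

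The deformation stretches the collar parallel to $\gamma$ and then uniformizes. The stretching is in the spirit of Thurston's strip deformations \cite{Thu}. The places to stretch are chosen by a Calder\'on--Zygmund stopping time, as in Stein's work on $L\log L$ \cite{Ste}.

For Theorem \ref{thm_isolated} we build a surface from four huge right-angled regular polygons. Its shortest geodesics fill, but no proper subset of them does, and no other curve becomes shortest in a large ball. A set of curves is the set of shortest geodesics of at most one critical point \cite[Corollary 21]{Sch}, and the theorem follows. Critical points tiled by right-angled polygons appear in \cite{Sch,FB}. Finite quotients of Coxeter groups are used to control their systoles in \cite{IM}, and minimal filling subsets of their systoles are studied in \cite{AII}; see also \cite{Mat}. We merge the tiles by a switching of the kind used for graphs of large girth \cite{ES}.

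\subsection{Organization}
Section \ref{sec_pre} collects known results and a counting lemma. Section \ref{sec_deform} constructs the deformation, and Section \ref{sec_finger} proves Theorems \ref{thm_twist} and \ref{thm_finger}. Section \ref{sec_surface} constructs the surfaces for Theorem \ref{thm_isolated}, which is proved with its corollary in Section \ref{sec_isolated}. The last two sections do not depend on Sections \ref{sec_deform} and \ref{sec_finger}.

\section{Preliminaries}\label{sec_pre}

The letter $C$ denotes a positive universal constant that may change from line to line. Numbered constants are universal and fixed.

\subsection{Teichm\"uller space and length functions}
The distance $d_\T$ is half the logarithm of the least quasiconformal dilatation, and its closed balls are compact. The mapping class group $\Mod_g$ acts properly on $\T_g$, and cocompactly on $\{\sys\ge t\}$ for each $t>0$ \cite{Mum}. We have $\sys\le2\log(4g-2)$ \cite[Lemma 5.2.1]{Bus}. The length $l_\beta$ of a closed geodesic satisfies Wolpert's inequality \cite{Wol79}
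\begin{equation}\label{for_wolpert}
l_\beta(Y)\le e^{2d_\T(S,Y)}\,l_\beta(S).
\end{equation}
Any two points of $\T_g$ are joined by a Weil--Petersson geodesic, and $l_\beta$ is strictly convex along it \cite{Wol87}. For a simple closed geodesic $\beta$, along the Fenchel--Nielsen twist about a simple closed geodesic $\delta$, the function $l_\beta$ is strictly convex and proper if $\beta$ crosses $\delta$, and constant otherwise \cite{Ker}.

\subsection{Critical points}
\begin{theorem}[{\cite{Akr}, \cite[Corollary 20]{Sch}}]\label{thm_morse}
Let $S\in\T_g$.
\begin{enumerate}
\item In suitable topological coordinates centered at $S$, the function $\sys-\sys(S)$ is either the first coordinate or a non-degenerate quadratic form. The point $S$ is called regular in the first case and critical in the second.
\item $S$ is critical if and only if $\sum\mu_\gamma\,dl_\gamma=0$ at $S$ for some numbers $\mu_\gamma>0$, where $\gamma$ runs over the shortest geodesics of $S$.
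\item The shortest geodesics of a critical point fill.
\end{enumerate}
\end{theorem}

\subsection{Orthogeodesics}
Let $\gamma$ be a simple closed geodesic. An \emph{orthogeodesic} $\alpha$ of $\gamma$ is the projection of the common perpendicular of two distinct lifts of $\gamma$. Its length $l_\alpha$ is a smooth function on $\T_g$. Only finitely many of these functions take a value below a given bound on a given compact set.

The \emph{collar of width $R$} is the open $R$-neighborhood of $\gamma$. It is an embedded annulus when all orthogeodesics have length at least $2R$. If $\gamma$ is a shortest geodesic, of length $L$, then every orthogeodesic has length at least $L/2$, because it forms an essential loop with an arc of $\gamma$ of length at most $L/2$.

\begin{lemma}\label{lem_count}
Suppose $\sys(Y)\ge\sigma\ge2$, and let $\gamma\subset Y$ be a simple closed geodesic of length $\ell$. Let $a\ge\sigma/2$.
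\begin{enumerate}
\item A disk of radius $a$ in $\HH$ contains at most $Ce^{a-\sigma/2}$ points of a $\pi_1(Y)$-orbit.
\item At most $C\ell^2e^{a-\sigma/2}$ orthogeodesics have length at most $a$.
\item At most $C\ell^2N(Y)$ orthogeodesics have length at most $\sys(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Move each orbit point a distance $\sigma/2-1$ towards the center of the disk, stopping if it reaches the center. The new points are at least $2$ apart and lie in a disk of radius $a-\sigma/2+1$. Comparing areas gives (1).

Mark $\lceil\ell\rceil$ equally spaced points on $\gamma$. Sliding the ends of an orthogeodesic to the nearest marked points adds at most $1$ to its length, and the homotopy class of the new path determines the orthogeodesic. So (2) follows from (1). For (3), note also that a disk of radius $\sys(Y)+1$ is covered by $C$ disks of radius $\sys(Y)$: take their centers to be $1$-dense in the concentric disk of radius $2$.
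\end{proof}

\section{Lengthening a sparse set of orthogeodesics}\label{sec_deform}

In this section $Y$ is a closed hyperbolic surface, and $\gamma$ is a simple closed geodesic of length $\ell\ge1$ whose collar of width $R$ is embedded. We fix $w\ge10$ and a non-empty set $\mathcal A$ of orthogeodesics with
\begin{equation}\label{for_sparse}
|\mathcal A|\le e^{R-2w}.
\end{equation}
Let $B$ be the unit normal bundle of $\gamma$, which consists of two circles of length $\ell$. The collar minus $\gamma$ is $B\times(0,R)$ with the metric $dr^2+\cosh^2r\,ds^2$. After a choice of orientation, each $\alpha\in\mathcal A$ begins with a radial segment $\{s_\alpha\}\times(0,R)$.

\subsection{A stopping time construction}
We first find a function that has a small integral along every radial segment, but has definite mass near a long part of each $\alpha\in\mathcal A$.

\begin{lemma}\label{lem_f}
There is a smooth function $f:B\times(0,R)\to[0,1]$, supported in $\log2\le r\le R-w$, with the following properties.
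\begin{enumerate}
\item $\int_0^Rf(s,r)\,dr\le1$ for every $s\in B$.
\item For each $\alpha\in\mathcal A$, a part of $\{s_\alpha\}\times(0,R)$ of length at least $w/3$ is covered by coordinate rectangles $Q$ of intrinsic diameter at most $3$ with $\int_Qf\,dA\ge\frac1{25}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut each circle of $B$ into $\lceil\ell\rceil$ equal half-open intervals. These are the dyadic intervals of generation $0$, and repeated bisection gives the later generations. For $I$ of generation $j$ put
\[
Q_I=I\times[j\log2,(j+1)\log2].
\]
Since $2^{-j-1}\le|I|\le2^{-j}$, the rectangle $Q_I$ has diameter at most $3$ and area at least $\frac14\log2$.

Let $J$ be the largest integer with $(J+1)\log2\le R-w$, so that $2^{-J}\le4e^{w-R}$. Let $E$ be the union of the intervals of generation $J$ that contain some $s_\alpha$, and put $p(I)=|I\cap E|/|I|$. By (\ref{for_sparse}), intervals of generation $0$ have $p(I)\le4e^{-w}$. Let $M$ be the largest integer with $4^{-M}>4e^{-w}$. Then $M\ge w/\log4-2\ge w/2$.

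For $0\le k\le M$, let $\mathcal I_k$ be the set of maximal dyadic intervals with $p(I)\ge4^{-k}$, and let $U_k$ be their union. These intervals have generation between $1$ and $J$, and $E\subset U_0\subset\dots\subset U_M$. Comparing $I\in\mathcal I_k$ with its parent gives
\begin{equation}\label{for_stop}
4^{-k}\le p(I)<2\cdot4^{-k}.
\end{equation}
Let $k\ge1$ and $I\in\mathcal I_k$. Every member of $\mathcal I_{k-1}$ that meets $I$ is contained in $I$, so
\[
|I\cap U_{k-1}|\le4^{k-1}|I\cap E|<\tfrac12|I|.
\]
Thus the set $I'=I\setminus U_{k-1}$, a finite union of intervals, has more than half the length of $I$. The sets $I'$, for $I\in\mathcal I_1\cup\dots\cup\mathcal I_M$, are pairwise disjoint.

For each such $I$ choose a smooth function $0\le f_I\le1$, supported in the interior of the part of $Q_I$ lying over $I'$, whose integral is at least a quarter of the area of $Q_I$. Let $f=\sum f_I$. A radial segment meets the support of at most one $f_I$, which gives (1). Each $s_\alpha$ lies in one interval from each of $\mathcal I_1,\dots,\mathcal I_M$. By (\ref{for_stop}) these intervals are distinct, so they have distinct generations. Their rectangles cover a length $M\log2\ge w/3$ of the radial segment, which gives (2).
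\end{proof}

\subsection{The deformation}
A dot denotes the derivative at $t=0$.

\begin{proposition}\label{prop_deform}
There are universal constants $c_1,C_1>0$ and a smooth path $Y_t\in\T_g$, defined for small $t\ge0$, such that $Y_0=Y$, $d_\T(Y,Y_t)\le t$, and
\begin{align*}
\dot l_\beta&\ge-C_1l_\beta/w &&\text{for every closed geodesic }\beta,\\
\dot l_\alpha&\ge-C_1l_\alpha/w-C_1 &&\text{for every orthogeodesic }\alpha,\\
\dot l_\alpha&\ge c_1w-C_1l_\alpha/w-C_1 &&\text{for every }\alpha\in\mathcal A.
\end{align*}
\end{proposition}
\begin{proof}
Let $\mathcal D=\partial_r^2+2\tanh r\,\partial_r$. With $f$ as in Lemma \ref{lem_f}, put
\[
\psi_0(s,r)=\int_0^rf(s,\tau)\cosh^2\tau\,(\tanh r-\tanh\tau)\,d\tau .
\]
Then $\cosh^2r\,\partial_r\psi_0=\int_0^rf\cosh^2\tau\,d\tau$, so $\mathcal D\psi_0=f$. By Lemma \ref{lem_f}(1) and the inequality $\cosh^2\tau\,(1-\tanh\tau)\le1$, both $\psi_0$ and $\partial_r\psi_0$ take values in $[0,1]$.

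Choose a smooth function $\chi(r)\in[0,1]$ that equals $1$ on $[0,R-w]$, vanishes near $R$, and satisfies $|\chi'|+|\chi''|\le C/w$. The function $\psi=\chi\psi_0$ extends by zero to a smooth function $Y\to[0,1]$ that vanishes near $\gamma$. Since $\chi f=f$,
\begin{equation}\label{for_Dpsi}
|\mathcal D\psi-f|=|2\chi'\partial_r\psi_0+\psi_0\mathcal D\chi|\le C/w.
\end{equation}

Let $h_t$ be the metric that equals
\[
dr^2+(1+t\psi)^2\cosh^2r\,ds^2
\]
in the collar and equals the hyperbolic metric $h_0$ elsewhere. A metric $dr^2+\varphi^2ds^2$ has curvature $-\partial_r^2\varphi/\varphi$, whatever the dependence of $\varphi$ on $s$. So $h_t$ has curvature
\[
K_t=-1-\frac{t\,\mathcal D\psi}{1+t\psi}.
\]
Let $Y_t$ be given by the hyperbolic metric $e^{2u_t}h_t$ conformal to $h_t$. The identity map $Y\to Y_t$ has dilatation at most $1+t$, so $d_\T(Y,Y_t)\le t$.

The function $u_t$ solves $\Delta_{h_t}u_t=K_t+e^{2u_t}$, and it is smooth in $t$ by the implicit function theorem. Differentiating, we find that $u=\dot u_0$ satisfies $(2-\Delta)u=\mathcal D\psi$. On $\HH$ the operator $2-\Delta$ is inverted by convolution with
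\[
G(d)=\frac1{2\pi}\Big(\cosh d\,\log\coth\frac d2-1\Big).
\]
This kernel is positive and decreasing, and both $G$ and $G'$ are integrable over $\HH$. Hence (\ref{for_Dpsi}) gives
\begin{equation}\label{for_u}
u\ge G*f-C/w,\qquad|\nabla u|\le C.
\end{equation}
Here $G*f\ge0$ everywhere, and $G*f\ge G(3)/25$ on the rectangles of Lemma \ref{lem_f}(2).

The derivative of the metric $e^{2u_t}h_t$ is $2uh_0+2\psi\cosh^2r\,ds^2$, which is at least $2uh_0$. The first variation formula therefore gives $\dot l_\beta\ge\int_\beta u$ for a closed geodesic $\beta$. With (\ref{for_u}) this proves the first inequality.

For an orthogeodesic we must also allow for the motion of the geodesic representative of $\gamma$. Let $v$ be its normal velocity. Near $\gamma$ the variation is conformal, so linearizing the geodesic equation gives $v''-v=\partial_nu$ along $\gamma$. By the maximum principle, $|v|\le\sup|\nabla u|\le C$. Thus
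\[
\dot l_\alpha\ge\int_\alpha u-2\sup|v|\ge\int_\alpha G*f-Cl_\alpha/w-C.
\]
The last integral is always non-negative, and it is at least $G(3)w/75$ for $\alpha\in\mathcal A$.
\end{proof}

\section{Length of fingers}\label{sec_finger}

\subsection{Widening the collar}
Instead of integrating the deformation, we apply it at the maximum of a function that rewards long orthogeodesics.

\begin{proposition}\label{prop_widen}
There are universal constants $C_2,C_3$ with the following property. Let $\gamma$ be a shortest geodesic of $S\in\T_g$, of length $L$. Let $L/2\le\lambda\le L$ and $W\ge C_2\sqrt\lambda$. Suppose that at most $e^{\lambda/2-W}$ orthogeodesics of $\gamma$ have length at most $\lambda$ on $S$. Put $K=C_3\lambda/W$, and let $V$ be the component of $\{\sys>\lambda-K\}\subset\T_g$ containing $S$.

Then $V$ contains a surface on which all orthogeodesics of $\gamma$ are longer than $\lambda-K$, and $D_\gamma V=V$.
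\end{proposition}
\begin{proof}
Put $A=288(2C_1+2)/c_1$ and $C_3=2A$. The constant $C_2$ will be taken large in terms of $A$, $c_1$ and $C_1$.

Let $\mathcal B$ be the set of orthogeodesics of length at most $\lambda$ on $S$. If $\mathcal B$ is empty, then $S$ is the required surface and we go to Step 4. Otherwise $W\le\lambda/2$, and so $W\ge2C_2^2$. Since $\lambda\le W^2/C_2^2$, the quantities $K$, $\log\lambda$ and $1$ are all as small as we wish compared with $W$ when $C_2$ is large. In particular $\lambda-K\ge2$.

\emph{Step 1: the function to be maximized.} For $Y\in\T_g$ put
\[
a(Y)=\min_{\alpha\in\mathcal B}l_\alpha(Y),\qquad
\sigma(Y)=\min\Big\{\lambda,\ \sys(Y),\ \min_{\alpha\notin\mathcal B}l_\alpha(Y)\Big\},
\]
where $\alpha$ runs over orthogeodesics. Locally, each of $a$ and $\sigma$ is the minimum of finitely many smooth functions. The function
\[
\Psi(y)=\int_0^y\frac{A\lambda}{(W+|\lambda-z|)^2}\,dz\qquad(y\ge0)
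\]
is strictly increasing and takes values in $[0,K)$. Define
\[
\Phi(Y)=\sigma(Y)+\Psi(a(Y))-d_\T(S,Y).
\]
The first two terms are bounded above, so $\Phi$ attains its maximum on $\overline V$ at some point $Y$. As $\sigma(S)=\lambda$, the inequality $\Phi(Y)\ge\Phi(S)$ reads
\[
\big(\lambda-\sigma(Y)\big)+d_\T(S,Y)\le\Psi(a(Y))-\Psi(a(S))<K.
\]
Both terms on the left are non-negative. Hence
\begin{equation}\label{for_apriori}
\sigma(Y)>\lambda-K,\qquad d_\T(S,Y)<K,\qquad a(Y)\ge a(S)\ge\lambda/2.
\end{equation}
In particular $Y$ lies in the open set $V$. If $a(Y)\ge\sigma(Y)$, then $Y$ is the required surface. Suppose instead that $a=a(Y)<\sigma(Y)$.

\emph{Step 2: the shortest orthogeodesics are sparse.} On $Y$ the collar of width $R=a/2$ is embedded. Let $\mathcal A\subset\mathcal B$ be the set of orthogeodesics of length exactly $a$ on $Y$, and put $x=\lambda-a\in(0,\lambda/2]$. The hypothesis on $|\mathcal B|$ gives
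\begin{equation}\label{for_def1}
R-\log|\mathcal A|\ge W-x/2.
\end{equation}
By (\ref{for_wolpert}) and (\ref{for_apriori}) we have $l_\gamma(Y)\le2\lambda e^{2K}$ and $\sys(Y)>\lambda-K$. Lemma \ref{lem_count}(2) then gives $\log|\mathcal A|\le a-\lambda/2+5K+2\log\lambda+C$. For large $C_2$ this implies
\begin{equation}\label{for_def2}
R-\log|\mathcal A|\ge x/2-W/4.
\end{equation}
One third of (\ref{for_def1}) plus two thirds of (\ref{for_def2}) gives $R-\log|\mathcal A|\ge(W+x)/6$. So (\ref{for_sparse}) holds with
\[
w=\frac{W+x}{12},\qquad\text{and}\qquad\max\Big\{10,\frac{C_2\sqrt\lambda}{12}\Big\}\le w\le\lambda.
\]

\emph{Step 3: $Y$ is not a maximum.} Let $Y_t$ be the path of Proposition \ref{prop_deform}. The curves and arcs that realize $\sigma(Y)$ or $a(Y)$ have length at most $\lambda$. So the right derivatives at $t=0$ satisfy
\[
\dot\sigma\ge-2C_1\frac\lambda w,\qquad\dot a\ge c_1w-2C_1\frac\lambda w\ge\frac{c_1w}2,
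\]
where the last inequality holds for large $C_2$. We have $\Psi'(a)=A\lambda/(144w^2)$, and $d_\T(S,Y_t)\le d_\T(S,Y)+t$. Therefore
\[
\liminf_{t\to0^+}\frac{\Phi(Y_t)-\Phi(Y)}t\ge\Big(\frac{Ac_1}{288}-2C_1\Big)\frac\lambda w-1=\frac{2\lambda}w-1>0.
\]
Since $Y_t\in V$ for small $t$, this contradicts the choice of $Y$.

\emph{Step 4: twisting.} Let $Y\in V$ be a surface on which all orthogeodesics are longer than $\lambda-K$. Twist $Y$ along $\gamma$ by any amount. A closed geodesic that does not cross $\gamma$ keeps its length. One that crosses $\gamma$ crosses the whole collar, which is unchanged by the twist, so it is longer than $\lambda-K$. Hence the twist path from $Y$ to $D_\gamma Y$ stays in $\{\sys>\lambda-K\}$, and $D_\gamma V=V$.
\end{proof}

\begin{theorem}\label{thm_twist}
Let $S\in\T_g$, let $L=\sys(S)$, and let $\gamma$ be a shortest geodesic of $S$. Then $S$ and $D_\gamma S$ are joined by a path on which $\sys>L-CL/\max\{\sqrt L,\omega(S)\}$.
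\end{theorem}
\begin{proof}
Write $\omega=\omega(S)$. Since $\omega\le L/2$, we have $L/\max\{\sqrt L,\omega\}\ge\min\{\sqrt L,2\}$. For bounded $L$ the required lower bound is thus negative once $C$ is large, so we may assume that $L$ is large.

Suppose $\omega\ge2C_2\sqrt L$. By Lemma \ref{lem_count}(3), at most $CL^2e^{L/2-\omega}\le e^{L/2-\omega/2}$ orthogeodesics have length at most $L$. Proposition \ref{prop_widen}, with $\lambda=L$ and $W=\omega/2$, gives a path on which $\sys>L-2C_3L/\omega$.

Suppose $\omega<2C_2\sqrt L$. Put $W=C_2\sqrt L$ and $\lambda=L-4W\ge L/2$. By Lemma \ref{lem_count}(2), the number of orthogeodesics of length at most $\lambda$ is at most
\[
CL^2e^{\lambda-L/2}=CL^2e^{\lambda/2-2W}\le e^{\lambda/2-W}.
\]
Proposition \ref{prop_widen} gives a path on which $\sys>L-4W-C_3\lambda/W\ge L-C\sqrt L$. In this case $\max\{\sqrt L,\omega\}\le C\sqrt L$, so this is the required bound.
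\end{proof}

\subsection{From a path to a critical point}
The next lemma is the usual mountain pass argument. We give the proof because $\sys$ is not smooth and $\T_g$ is not compact.

\begin{lemma}\label{lem_pass}
Let $S\in\T_g$ be a local maximum of $\sys$, and let $0<t<\sys(S)$. Suppose that the component $U$ of $\{\sys>t\}$ containing $S$ contains a second point of the orbit $\Mod_g\cdot S$. Then $U$ contains a critical point $Z$ with $\sys(Z)<\sys(S)$.
\end{lemma}
\begin{proof}
Let $t^*$ be the supremum, over all paths from $S$ to another point of its orbit, of the minimum of $\sys$ on the path. Then $t^*>t$. By Theorem \ref{thm_morse}(1) the local maximum $S$ is strict, and its orbit is discrete, so $t^*<\sys(S)$. Let $V$ be the component of $\{\sys>t^*\}$ containing $S$. Then $\overline V\subset U$, and $V$ contains no other point of the orbit. In particular the stabilizer of $V$ in $\Mod_g$ fixes $S$, so it is finite.

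The set $\overline V$ is compact. Indeed, let $P$ be a compact set whose translates cover $\{\sys\ge t^*\}$. By Theorem \ref{thm_morse}(1), every point has a neighborhood that meets at most two components of $\{\sys>t^*\}$. So $P$ meets only finitely many translates of $V$. Since $V$ has finite stabilizer, it meets only finitely many translates of $P$.

Suppose that every point of $\partial V$ is regular. Near such a point, $\{\sys\ge t^*\}$ is a half-ball whose interior lies in $V$. Hence $\overline V$ is open in $\{\sys\ge t^*\}$, and it has a relatively compact open neighborhood $O$ with $\overline O\cap\{\sys\ge t^*\}=\overline V$. The maximum of $\sys$ on $\partial O$ is then less than $t^*$. But $O$ contains no other point of the orbit, so every path from $S$ to such a point meets $\partial O$. This contradicts the definition of $t^*$. So $\partial V$ contains a critical point $Z$, and $\sys(Z)=t^*$.
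\end{proof}

\begin{theorem}\label{thm_finger}
Every local maximum $p\in\M_g$, of height $L$, satisfies
\[
\fl(p)\le\frac{CL}{\max\{\sqrt L,\omega(p)\}}.
\]
In particular $\fl(p)\le C\sqrt L\le C'\sqrt{\log g}$, and $\fl(p)\le C/\varepsilon$ if $N(p)\le e^{(1/2-\varepsilon)L}$.
\end{theorem}
\begin{proof}
Let $t=L-CL/\max\{\sqrt L,\omega(p)\}$, with $C$ from Theorem \ref{thm_twist}. If $t\le0$ there is nothing to prove. Otherwise let $S\in\T_g$ be a lift of $p$, and let $\gamma$ be a shortest geodesic. Since $D_\gamma$ has infinite order, $D_\gamma S\ne S$. By Theorem \ref{thm_twist} and Lemma \ref{lem_pass}, the component of $\{\sys>t\}$ containing $S$ contains a critical point of smaller height. Its image in $\M_g$ differs from $p$ and lies in the component of $\{\sys>t\}$ containing $p$. Hence $\fl(p)\le L-t$.
\end{proof}

\section{The surface $S(m,\Lambda)$}\label{sec_surface}

Fix an integer $m\ge2$ and a number $\Lambda\ge m$. Put $j=\lceil2\Lambda\rceil$ and $k=\lceil4e^{\Lambda/2}\rceil$.

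\subsection{A finite group}
Consider the Coxeter group
\[
\Gamma=\langle r_1,r_2,r_3,r_4\mid r_i^2,\ (r_1r_3)^m,\ (r_2r_4)^m\rangle,
\]
with indices taken modulo $4$. It is the free product of the dihedral groups $\langle r_1,r_3\rangle$ and $\langle r_2,r_4\rangle$ of order $2m$. A \emph{syllable} is a word of length at most $k$ that alternates between $r_i$ and $r_{i+1}$ for some $i$. Let $\mathcal W_t$ be the set of concatenations of at most $t$ syllables. It is closed under taking subwords.

\begin{lemma}\label{lem_quotient}
There is a finite quotient $H$ of $\Gamma$, with $\log|H|\le Cm\Lambda^2$, such that every word in $\mathcal W_{2j}$ that is trivial in $H$ is trivial in $\Gamma$.
\end{lemma}
\begin{proof}
The geometric representation $\rho:\Gamma\to\mathrm{GL}_4(\mathcal O)$, where $\mathcal O=\mathbb Z[2\cos\frac\pi m]$, is faithful \cite[Sections 5.3--5.4]{Hum}. The ring $\mathcal O$ has rank at most $m$, and all Galois conjugates of the entries of $\rho(r_i)$ have absolute value at most $2$. So if a word $z$ of length $|z|$ is non-trivial in $\Gamma$, then $\rho(z)-I$ has a non-zero entry whose norm is an integer of absolute value at most $16^{m|z|}$. This integer has at most $4m|z|$ prime factors, and $\rho(z)\not\equiv I$ modulo any other prime.

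There are at most $(9k)^{2j}\le e^{C\Lambda^2}$ words in $\mathcal W_{2j}$, each of length at most $2jk$. So at most $e^{C\Lambda^2}$ primes are excluded, and some prime $p\le e^{C\Lambda^2}$ is not. Let $H$ be the image of $\Gamma$ in $\mathrm{GL}_4(\mathcal O/p\mathcal O)$. Then $|H|\le p^{16m}$.
\end{proof}

Put $q=|H|$. Both dihedral factors embed in $H$, because their elements have length at most $m\le2j$. The words $(r_1r_2)^t$ with $1\le t\le jk$ lie in $\mathcal W_{2j}$ and are non-trivial in $\Gamma$, so $q>jk$.

\subsection{Construction}
Let $\Gamma$ act on $H\times\mathbb Z/2q^2$ by
\[
(x,t)\,r_i=\big(xr_i,\ t+(-1)^{t+i}\big).
\]
Let $\mathcal G_0$ be the graph on this set in which an edge of color $i$ joins $y$ to $yr_i$. It is bipartite by the parity of $t$. The cycles with colors $\{i,i+2\}$ have $2m$ edges.

Along a cycle with colors $\{i,i+1\}$, the second coordinate moves steadily around $\mathbb Z/2q^2$, and the first coordinate repeats after $2q$ steps. Write $H=\{x_0,\dots,x_{q-1}\}$ and mark the vertices $y_b=(x_b,2qb)$ for $b\in\mathbb Z/q$. Then each cycle with colors $\{i,i+1\}$ contains exactly one marked vertex. A path joining distinct marked vertices has at least $2q$ edges.

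For every $b$, detach the edges of colors $2$ and $4$ from $y_b$ and attach them to $y_{b+1}$. Call the new graph $\mathcal G$. It is still bipartite, and its cycles with colors $\{i,i+2\}$ still have $2m$ edges. For each $i$, the $q$ cycles with colors $\{i,i+1\}$ have been opened at their marked vertices and joined in cyclic order. They now form a single cycle through all $n=2q^3$ vertices.

Attach a right-angled regular hyperbolic $n$-gon to each of these four cycles. Two polygons meet along each edge and four meet at each vertex, so we obtain a closed hyperbolic surface $S=S(m,\Lambda)$. It is orientable because $\mathcal G$ is bipartite. Its Euler characteristic is $4-n$, so its genus is $g=q^3-1$, and
\begin{equation}\label{for_genus}
k\le g,\qquad\log g\le Cm\Lambda^2.
\end{equation}
The cycles with colors $\{1,3\}$ or $\{2,4\}$ are simple closed geodesics. Let $\mathcal F$ be the set of these curves. They fill $S$, and each has length $2ms$, where $s$ is the side length of the polygons. We call their lifts to $\HH$ \emph{walls}.

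Consider two sides of a polygon that are $i$ steps apart, where $2\le i\le n/2$. By the formulae for right triangles and trirectangles \cite[p.~454]{Bus}, the distance $d_i$ between the lines containing them satisfies
\begin{equation}\label{for_sides}
\cosh\frac{d_i}2=\frac{\sin(\pi i/n)}{\sqrt2\,\sin(\pi/n)}\ge\frac{\sqrt2\,i}\pi.
\end{equation}
Thus $s=d_2\in[1,2]$ and $d_i\ge s$. The tiles along a wall form a strip whose boundary is at distance at least $s$ from that wall, and the only other walls entering the strip are perpendicular to it. So disjoint walls are at distance at least $1$.

\begin{lemma}\label{lem_minimal}
For each $\gamma\in\mathcal F$ there is an essential simple closed curve $\delta_\gamma$ that has non-zero intersection number with $\gamma$ and is disjoint from the other curves of $\mathcal F$. In particular, no proper subset of $\mathcal F$ fills.
\end{lemma}
\begin{proof}
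Choose two edges of $\gamma$ of the same color. Both are common sides of the same two polygons. Join their midpoints by an arc in each polygon, and let $\delta_\gamma$ be the resulting loop. It is essential because two tiles in $\HH$ share at most one side. It misses the other curves of $\mathcal F$, and $\mathcal F$ fills, so it cannot be homotoped off $\gamma$.
\end{proof}

\subsection{Short geodesics}
An edge path in $\mathcal G$ spells a word in the letters $r_i$.

\begin{lemma}\label{lem_word}
If a closed edge path in $\mathcal G$ spells a word in $\mathcal W_j$, then this word is trivial in $\Gamma$.
\end{lemma}
\begin{proof}
A closed path in $\mathcal G_0$ spells a word that is trivial in $H$. If our path avoids the marked vertices, it is such a path, and Lemma \ref{lem_quotient} applies.

Otherwise start the path at a marked vertex. This conjugates its word to a word in $\mathcal W_{j+1}$. Cut the path at every marked vertex. The edges of each piece form a path in $\mathcal G_0$ between marked vertices, of length at most $jk<q$. So this path is closed in $\mathcal G_0$, and its word is trivial in $\Gamma$ by Lemma \ref{lem_quotient}. The product of these words is trivial too.
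\end{proof}

\begin{proposition}\label{prop_short}
Let $\beta$ be a closed geodesic on $S$ of length at most $\Lambda$. Then $l_\beta(S)\ge m$. Moreover, there are a point $x\in\HH$ and an element $\gamma\in\pi_1(S)$ representing a curve of $\mathcal F$ such that some lift of $\beta$ passes within distance $C$ of both $x$ and $\gamma x$.
\end{proposition}
\begin{proof}
This is clear if $\beta$ lies in $\mathcal G$, so assume that it does not. The curves with colors $\{1,3\}$ are pairwise disjoint, so $\beta$ crosses them at most $l_\beta(S)$ times. The same holds for the colors $\{2,4\}$. Thus $\mathcal G$ cuts $\beta$ into $t\le2l_\beta(S)\le j$ chords of the polygons.

By (\ref{for_sides}), each chord joins sides at most $3e^{\Lambda/2}$ steps apart. Since $n>2k$, it lies in a sector of angle less than $\pi$ at the center of its polygon and misses the center. Let $S^\circ$ be $S$ with the four centers removed. Slide the ends of the chords along edges to vertices, and push each chord away from the center onto the boundary. This is a homotopy in $S^\circ$ from $\beta$ to a closed edge path whose word is a concatenation of $t$ syllables. By Lemma \ref{lem_word}, the word is trivial in $\Gamma$.

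Remove backtracking cyclically to obtain a closed edge path $\eta$. It is non-empty because $\beta$ is essential. Its word is still trivial in $\Gamma$ and is still a concatenation of at most $t$ syllables, since letters cancel only at the ends of syllables. By the normal form in a free product, some maximal block of letters of equal parity is trivial in its dihedral group. Such a block alternates between $r_i$ and $r_{i+2}$, so it has at least $2m$ letters. Consecutive letters of the block lie in different syllables. Hence $t\ge2m$ and $l_\beta(S)\ge m$.

The block shows that $\eta$ runs along $2m$ consecutive edges of some $\gamma\in\mathcal F$. In the universal cover of $S^\circ$, the graph $\mathcal G$ lifts to a tree, and $\eta$ lifts to a line $\tilde\eta$ in this tree. Let $v_1,\dots,v_{2m-1}$ be the inner vertices of the corresponding straight segment of $\tilde\eta$. The lift of a curve of $\mathcal F$ that crosses this segment at $v_i$ is a properly embedded line that meets $\tilde\eta$ only at $v_i$. So it separates the two ends of $\tilde\eta$. It is therefore crossed by the lift of $\beta$ that is equivariantly homotopic to $\tilde\eta$.

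Now project to $\HH$. We obtain a lift of $\beta$ that crosses the walls perpendicular to a lift of $\gamma$ at $2m-1$ consecutive vertices $v_1,\dots,v_{2m-1}$. A geodesic that crosses two lines whose common perpendicular has length $s\in[1,2]$ passes within distance $C$ of that perpendicular. So the lift of $\beta$ passes within distance $C$ of $v_1$ and of $v_{2m-1}$. For the right orientation of $\gamma$ we have $d(\gamma v_1,v_{2m-1})=2s$, so we may take $x=v_1$.
\end{proof}

\section{Isolated critical points}\label{sec_isolated}

Given $\kappa\ge2$, let $S=S(m,\Lambda)$ with
\[
m=\lceil C_4\kappa^4\rceil,\qquad\Lambda=4m\kappa^2,
\]
where the constant $C_4\ge1$ is fixed in the next proof. Let $\mathbb B\subset\T_g$ be the closed ball of radius $\frac12\log\kappa$ around $S$. By (\ref{for_genus}), $\log g\le C\kappa^{16}$, and $g\to\infty$ as $\kappa\to\infty$. So for large $\kappa$,
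\begin{equation}\label{for_radius}
\tfrac12\log\kappa\ge\tfrac1{33}\log\log g.
\end{equation}

\subsection{Shortest geodesics near $S$}
\begin{lemma}\label{lem_ball}
For every $Y\in\mathbb B$, all shortest geodesics of $Y$ belong to $\mathcal F$.
\end{lemma}
\begin{proof}
Let $\beta$ be a shortest geodesic of $Y$, of length $\ell$. The curves of $\mathcal F$ have length at most $4m$ on $S$. By (\ref{for_wolpert}), $\ell\le4m\kappa$ and $l_\beta(S)\le\kappa\ell\le\Lambda$. So Proposition \ref{prop_short} applies. It gives $\ell\ge m/\kappa$, together with a point $x$ and an element $\gamma$. We also write $\beta$ for the element of $\pi_1(S)$ whose axis is the lift in that proposition.

Lift a $\kappa$-quasiconformal map $S\to Y$ in the given homotopy class to an equivariant map $F:\HH\to\HH$. Then $F$ is a $(\kappa,\kappa\log4)$-quasi-isometry \cite[Theorem 5.1]{EMM}. By the quantitative Morse lemma \cite{GS}, a $(\kappa,b)$-quasi-geodesic in $\HH$ stays within distance $C\kappa^2(b+1)$ of the geodesic with the same endpoints. Hence $F(x)$ and $F(\gamma x)=\gamma F(x)$ lie within distance $D=C\kappa^3$ of the axis of $\beta$ for $Y$. It follows that for some integer $t$,
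\[
d\big(\gamma F(x),\ \beta^tF(x)\big)\le2D+\ell/2.
\]
Choose $C_4$ so large that $m/\kappa>4D$. Then the right side is less than $\ell=\sys(Y)$, which forces $\gamma=\beta^t$. Since $\gamma$ is simple, it is primitive, so $\beta=\gamma^{\pm1}$.
\end{proof}

\begin{lemma}\label{lem_critical}
The surface $S$ is a critical point, and $\mathcal F$ is its set of shortest geodesics.
\end{lemma}
\begin{proof}
The curves of $\mathcal F$ have equal length, so the second claim follows from Lemma \ref{lem_ball}. For the first we use symmetry, as in \cite[Theorem 37]{Sch} and \cite{FB}. By Gardiner's formula \cite{Gar}, the covector $\sum_{\gamma\in\mathcal F}dl_\gamma$ at $S$ is represented by a constant multiple of the holomorphic quadratic differential
\[
\sum\frac{(\xi-\zeta)^2}{(z-\xi)^2(z-\zeta)^2}\,dz^2,
\]
where the sum is over all walls in the unit disk model and $\xi,\zeta$ are their endpoints. This differential is invariant under the $(2,4,n)$ triangle group that preserves the tiling. So it descends to a quadratic differential on the sphere with at most three simple poles, and it vanishes. Theorem \ref{thm_morse}(2) now applies.
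\end{proof}

\subsection{Distance to the other critical points}
\begin{theorem}\label{thm_isolated}
For infinitely many $g$ there is a critical point $S\in\T_g$ such that the closed ball of radius $\frac1{33}\log\log g$ around $S$ contains no other critical point. The same holds for its image in $\M_g$. For every $g$, each critical point in $\T_g$ is within distance $\log\log g+C$ of another one.
\end{theorem}
\begin{proof}
Take $S$ as above with $\kappa$ large, and let $Y\in\mathbb B$ be a critical point. Its shortest geodesics fill, and they belong to $\mathcal F$ by Lemma \ref{lem_ball}. By Lemma \ref{lem_minimal} they are all of $\mathcal F$. So there are weights $\mu_\gamma>0$ with sum $1$ such that the function $\sum_{\gamma\in\mathcal F}\mu_\gamma l_\gamma$ has zero differential at $Y$. By strict convexity, $Y$ is its unique minimum. If $Y\ne S$, this gives $\sys(Y)<\sys(S)$. By Lemma \ref{lem_critical} the same argument applies with $S$ and $Y$ exchanged, and gives the opposite inequality. Hence $Y=S$.

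With (\ref{for_radius}) this proves the first claim. The second follows because balls in $\M_g$ are the images of balls in $\T_g$.

For the last claim, let $Z$ be any critical point, and let $\gamma$ be a shortest geodesic of $Z$, of length $L$. Two shortest geodesics of $Z$ cross, so $L>1$ by the collar lemma \cite[Chapter 4]{Bus}. The collar of width $L/4$ around $\gamma$ is embedded and has conformal modulus at least $1/(CL)$. The affine Dehn twist in this annulus has dilatation at most $CL^2$. So the critical point $D_\gamma Z\ne Z$ is within distance $\log L+C\le\log\log g+C$ of $Z$.
\end{proof}

\begin{cor}\label{cor_hausdorff}
For infinitely many $g$, some point of $X_g$ has Teichm\"uller distance at least $\frac1{66}\log\log g$ from $\Crit(\sys_g)$.
\end{cor}
\begin{proof}
Take $S$ as above, with systole $L$, and list $\mathcal F=\{\gamma_1,\dots,\gamma_\nu\}$. By Lemma \ref{lem_minimal}, twisting along $\delta_{\gamma_i}$ changes the length of $\gamma_i$ and of no other curve of $\mathcal F$. Choose the positive direction of this twist so that the derivative of $l_{\gamma_i}$ at $S$ is non-negative.

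For $u\ge L$ put $Y_0(u)=S$. Let $Y_i(u)$ be obtained from $Y_{i-1}(u)$ by twisting along $\delta_{\gamma_i}$ for the largest time at which $l_{\gamma_i}=u$. Such a time exists, because $l_{\gamma_i}$ is proper along the twist and equals $L$ at $Y_{i-1}(u)$. By strict convexity this time is continuous in $u$, and it is zero for $u=L$.

Thus $Y_\nu(u)$ is a path that starts at $S$, and all curves of $\mathcal F$ have length $u$ on $Y_\nu(u)$. By (\ref{for_wolpert}) the path is unbounded, so it contains a point $Y$ with $d_\T(S,Y)=\frac14\log\kappa$. By Lemma \ref{lem_ball}, the set of shortest geodesics of $Y$ is $\mathcal F$, so $Y\in X_g$. The only critical point in $\mathbb B$ is $S$. Hence every critical point of $\T_g$ is at distance at least $\frac14\log\kappa$ from $Y$. The critical set is $\Mod_g$-invariant, so the same holds in $\M_g$, and (\ref{for_radius}) gives the stated bound.
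\end{proof}

\end{document}
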